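\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathscr S}
\newcommand{\mf}{\mathfrak}
\newcommand{\Oi}{\mathcal O^{int}_q}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\te}{\widetilde e}
\newcommand{\tf}{\widetilde f}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Odd reflections and crystal bases]{Odd reflections and crystal bases for quantum ortho-symplectic superalgebras}
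\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For one distinguished Borel subalgebra, and over $\Q(q)$, Kwon proved that the integrable modules over a quantum ortho-symplectic superalgebra form a semisimple category whose irreducible objects have unique crystal bases. We extend this theorem to all Borel subalgebras. Over an arbitrary field, the category is semisimple exactly when $q$ is not a root of unity. Over $\Q(q)$, each module has a base which is a crystal base for all Borel subalgebras at once. This base is unique up to automorphism, and its additional Kashiwara operators detect all fake highest weight elements. Without this compatibility, uniqueness fails for every Borel subalgebra other than Kwon's, with one exception for $\mf{osp}_{2|2m}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{}
By Kashiwara's theorem \cite{Kas}, an integrable highest weight module over a quantum group has a unique crystal base, and its highest weight element is the only one killed by all raising operators. The choice of a Borel subalgebra plays no role there.

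For Lie superalgebras the choice matters, since Borel subalgebras need not be conjugate. Benkart, Kang and Kashiwara \cite{BKK} constructed crystal bases of the polynomial $U_q(\mf{gl}_{m|n})$-modules for the standard Borel subalgebra. Their crystals are connected, but contain \emph{fake} highest weight elements: elements killed by all raising operators which do not come from singular vectors. For a Borel subalgebra of $\mf{gl}_{n|n}$ with only odd simple roots, the connected components are smaller and have quasi-symmetric characters \cite{K0}.

In the ortho-symplectic case, Kwon introduced a category $\Oi(m|n)$ over $\Q(q)$, modelled by super duality \cite{CLW} on the integrable modules over a classical Lie algebra. He proved that it is a semisimple tensor category with the same irreducible characters as its classical limit $\mathcal O^{int}(m|n)$, and that each irreducible object has a unique crystal base. This is done in \cite{K1} for the types $\mf b,\mf b^\bullet,\mf c$ and in \cite{K2} for $\mf d$, for one simple system $\Pi_{m|n}$. Jang, Kwon and Uruno went on to treat parabolic Verma modules and the negative half \cite{JKU1,JKU2}. For certain other simple systems and an indeterminate $q$, the semisimplicity of tensor powers of $q$-oscillator modules was obtained by Kwon, Lee and Okado \cite{KLO1,KLO2}.

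In this paper we prove a version of Kwon's theorem for all Borel subalgebras simultaneously. We also determine the base fields for which semisimplicity holds, and the Borel subalgebras for which uniqueness holds in its original form.

\subsection{}
Let $\cS$ be the set of simple systems with the same non-isotropic positive roots as $\Pi_{m|n}$. Its members represent all conjugacy classes of Borel subalgebras and are linked by odd reflections. Kwon's category can be described by a condition on weights, which defines a category $\Oi(\Pi)$ for each $\Pi\in\cS$.

For an isotropic $\al\in\Pi$ we define a functor $r_\al:\Oi(\Pi)\to\Oi(r_\al\Pi)$ which leaves the underlying graded space unchanged. It is the quantum odd reflection of Yamane and Heckenberger \cite{Ya2,He}, conjugated by an explicit operator. We call a crystal base of $M$ \emph{stable} if it remains a crystal base after every sequence of these functors. Our main result is the following.

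\begin{thm*}
Let $\mf g=\mf b,\mf b^\bullet,\mf c$ or $\mf d$, let $m,n\ge1$ with $m\ge2$ for $\mf d$, and let $\Pi\in\cS$. In {\rm(2)--(4)} the base field is $\Q(q)$.
\begin{enumerate}
\item Let $\Bbbk$ be any field and $q\in\Bbbk^\times$. The tensor category $\Oi(\Pi)$ is semisimple if and only if $q$ is not a root of unity. In that case its irreducible characters are those of $\mathcal O^{int}(m|n)$.
\item Every module in $\Oi(\Pi)$ has a stable crystal base $(L,B)$, unique up to an automorphism of the module. Tensor products of stable crystal bases are stable. The crystal structure on $B/\{\pm1\}$ for $\Pi'\in\cS$ does not depend on the sequence of reflections from $\Pi$ to $\Pi'$.
\item For $\Pi=\Pi_{m|n}$, an element of $B$ is the class of a singular vector if and only if it is killed by the $m+2n-1$ raising operators \eqref{raising}.
\item Every irreducible module in $\Oi(\Pi)$ has only one crystal base up to a scalar, stable or not, if and only if $\Pi$ contains all non-isotropic roots in $\Pi_{m|n}$. This means $\Pi=\Pi_{m|n}$, except that there is one more such $\Pi$ when $\mf g=\mf c$ and $n=1$.
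\end{enumerate}
\end{thm*}

In particular, the crystal bases of \cite{K1,K2} are stable. So Kwon's ortho-symplectic tableaux carry a canonical crystal structure for every Borel subalgebra.

Our construction uses neither tableaux nor Fock spaces. We show that a natural lattice over $\Z[q^{\pm1},(1-q^r)^{-1}\mid r\ge1]$ contains an almost orthonormal basis, and that $r_\al$ preserves both the lattice and the form. Recovering a signed basis from such data is an idea of Kashiwara and Lusztig \cite[\S5]{Kas}, \cite[14.2]{Lu}. The comparison with ordinary quantum groups, by adding letters, reflecting and truncating, is the method of super duality \cite{CLW}. The Casimir argument in Section \ref{sec:ss} is adapted from \cite[Theorem 3.11]{K1}. The additional operators in (3) are analogous to the conjugated odd operators for queer crystals \cite{GJKKK}.

\subsection{}
Section \ref{sec:U} contains the definitions of $\Oi(\Pi)$ and $r_\al$. We prove (1) in Section \ref{sec:ss}. Stable crystal bases are constructed in Section \ref{sec:ex}, and the proofs of (2) and (3) are completed in Section \ref{sec:un}. Section \ref{sec:one} is devoted to (4).

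\section{Quantum superalgebra $U_q(\Pi)$ and odd reflections}\label{sec:U}
In this section we fix notation and list the known facts that we use. Let $\Bbbk$ be a field and $q\in\Bbbk^\times$. Except in the definitions of $U_q(\Pi)$ and $\Oi(\Pi)$ and in Proposition \ref{root}, $q$ is not a root of unity. For $r\in\Z$ put $\{r\}=q^r-q^{-r}$ and $r_+=\max(r,0)$.

\subsection{Simple systems}
Let $m\ge1$ ($m\ge2$ for $\mf d$) and $n\ge0$. Put $s=2$ for $\mf b,\mf b^\bullet$ and $s=1$ otherwise. Put $t=2$ for $\mf c$ and $t=1$ otherwise. Let $P$ be the lattice of weights
\[\mu=\ell\omega+\mu_1\de_1+\dots+\mu_{m+n}\de_{m+n}\qquad(\ell,\mu_a\in\Z),\]
where the \emph{level} $\ell$ is even for $\mf b^\bullet$, and put $|\mu|=\sum_a\mu_a$. The letters $\de_1,\dots,\de_m$ are called \emph{fermionic} and the others \emph{bosonic}. Distinct letters are orthogonal, and
\[(\de_a|\de_a)=s\ \ (a\le m),\quad(\de_a|\de_a)=-s\ \ (a>m),\quad(\omega|\de_a)=-st/2,\quad(\omega|\omega)=0.\]
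The parity $p:P\to\Z_2$ vanishes on $\omega$. The odd letters are the fermionic ones for $\mf b^\bullet$, and the bosonic ones otherwise.

Let $\Pi_{m|n}=\{\be_0,\dots,\be_{m+n-1}\}$, where $\be_a=\de_a-\de_{a+1}$ for $a\ge1$ and
\[\be_0=-\de_1\ \ (\mf b,\mf b^\bullet),\qquad\be_0=-2\de_1\ \ (\mf c),\qquad\be_0=-\de_1-\de_2\ \ (\mf d).\]
This is the simple system of \cite{K1}, where $\omega,\be_0,\be_m$ are denoted by $\La_{\overline m},\be_{\overline m},\be_0$. Let $\Delta$ be its root system. The isotropic roots are $\pm\de_a\pm\de_b$ with $a\le m<b$. Let $\Pi_{\mf l}=\Pi_{m|n}\setminus\{\be_m\}$, with root system $\Delta_{\mf l}$ and Weyl group $W$. The group $W$ permutes the letters of each kind, and the reflection in $\be_0$ replaces $\mu_1$ by $t\ell-\mu_1$ (by $\ell-\mu_2$ for $\mf d$).

For $\Pi\in\cS$ and an isotropic $\al\in\Pi$, the simple system $r_\al\Pi$ consists of $-\al$, the roots $\al+\be$ with $\be\in\Pi$, $(\al|\be)\ne0$, and the roots $\be\in\Pi\setminus\{\al\}$ orthogonal to $\al$. Any two members of $\cS$ are joined by a chain of such odd reflections \cite{CW}. Each shuffle of the fermionic and the bosonic letters gives a member of $\cS$. It consists of the differences of consecutive letters and one root with non-positive coordinates. Exchanging adjacent letters of different kinds is an odd reflection. We often use the chain
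\begin{equation}\label{chain}
\Pi_0=\Pi_{m|n},\qquad\Pi_c=r_{\gamma_c}\Pi_{c-1},\qquad\gamma_c=\de_m-\de_{m+c}\quad(1\le c\le n),
\end{equation}
which moves $\de_m$ to the last place.

\subsection{The quantum superalgebra $U_q(\Pi)$}
A $U_q(\Pi)$-module is a $P$-graded $\Bbbk$-space $M$ with operators $e_\al,f_\al$ of degrees $\al,-\al$ for $\al\in\Pi$, such that
\begin{equation}\label{rel}
e_\al f_\be-(-1)^{p(\al)p(\be)}f_\be e_\al=\de_{\al\be}(K_\al-K_\al^{-1}),\qquad K_\al|_{M_\mu}=q^{(\al|\mu)}.
\end{equation}
We also require that the $e_\al$, and likewise the $f_\al$, satisfy the relations in the radical of the standard form on the free algebra, for the bicharacter $(-1)^{p(\al)p(\be)}q^{(\al|\be)}$. Thus $U_q^\pm(\Pi)$ are Nichols algebras. This is Yamane's definition \cite{Ya1}, whose presentation is quoted in \cite{K1}; our $e_\al$ is a scalar multiple of the one there. The comultiplication, taken with the sign rule, is
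\[e_\al\mapsto e_\al\otimes K_\al+1\otimes e_\al,\qquad f_\al\mapsto f_\al\otimes1+K_\al^{-1}\otimes f_\al.\]
For $\Pi_{m|n}$ we write $e_i=e_{\be_i}$ and $f_i=f_{\be_i}$.

We have $e_\al^2=f_\al^2=0$ for isotropic $\al$, the generators for distinct orthogonal roots supercommute, and the usual Serre relations hold at non-isotropic roots. Exchanging $e_\al$ and $f_\al$ is an anti-involution, which gives a duality $M\mapsto M^\vee$ and the Shapovalov form. Let $V_\Pi(\La)$ be the irreducible module with highest weight $\La$, and put $V(\La)=V_{\Pi_{m|n}}(\La)$. For $J\subset\Pi$, the weight spaces of $V_\Pi(\La)$ with weights in $\La+\Z J$ form an irreducible $U_q(J)$-module, called the \emph{truncation} to $J$.

We use two further standard facts, which hold over any field.
\begin{itemize}
\item[(U1)] The graded dimension of $U_q^-(\Pi)$ is independent of $\Bbbk$ and $q$. Indeed, the Weyl groupoid is finite and independent of them, so there is a PBW basis with one generator for each reduced positive root \cite[Chapters 14, 15]{HS}. The generator has height $2$ for an isotropic root, and infinite height otherwise.
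\item[(U2)] Put $C(\mu)=(\mu+2\rho|\mu)$, where $2(\rho|\al)=(\al|\al)$ for $\al\in\Pi$. If a module with highest weight $\La$ has a singular vector of weight $\La'$, then $C(\La)=C(\La')$. This comes from the quantum Casimir operator. Its construction \cite[4.1, 6.1]{Lu} needs only the non-degenerate pairing of $U_q^+$ and $U_q^-$.
\end{itemize}

Let $u$ be a vector of weight $\mu$ with $e_\al u=0$. Put $h=(\al|\mu)$, $d=(\al|\al)/2$ and $\pi=(-1)^{p(\al)}$. By \eqref{rel}, $e_\al f_\al^{r+1}u=z(h,r)f_\al^ru$, where
\begin{equation}\label{z}
z(h,r)=\sum_{j=0}^r\pi^{r-j}\{h-2dj\}=\bigl(\pi^rq^{h-dr}-q^{dr-h}\bigr)\sum_{j=0}^r\pi^jq^{d(r-2j)}.
\end{equation}

\subsection{The category $\Oi(\Pi)$}
Put
\[P^{int}=\{\,\mu\in P\mid0\le\mu_a\le t\ell\ \ (a\le m),\ \ 0\le\mu_b\ \ (b>m)\,\}.\]
\begin{df}
The category $\Oi(\Pi)$ consists of the $U_q(\Pi)$-modules with finite-dimensional weight spaces whose weights lie in $P^{int}$ and have finitely many levels.
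\end{df}
It is closed under tensor products. For $\Pi_{m|n}$ it is the category of \cite[Definition 4.1]{K1}, where the local nilpotence of $f_0$ is imposed instead of $\mu_a\le t\ell$. This bound clearly implies local nilpotence. Conversely, local nilpotence makes the set of weights $W$-invariant, which gives the bound. For $\mf b^\bullet$ over $\Q(q)$ it also forces even levels, by \eqref{z}.

\begin{lem}\label{wt}
Let $\al\in\Delta\setminus\Delta_{\mf l}$ and $\mu\in P^{int}$.
\begin{enumerate}
\item The function $(\al|\,\cdot\,)$ does not change sign on $P^{int}$. It is non-negative if $\al$ is positive and non-isotropic, and then $(\al|\al)<0$. If $\mu_b>0$ for all $b>m$, then $(\al|\mu)\ne0$.
\item If $\al$ is isotropic and $(\al|\mu)=0$, then $\mu\pm\al\notin P^{int}$.
\end{enumerate}
\end{lem}
\begin{proof}
The positive non-isotropic roots outside $\Delta_{\mf l}$ have the form $-\de_b$ or $-\de_b-\de_{b'}$ with $b,b'>m$. Everything follows from the formulas, for $a\le m<b$,
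\begin{gather*}
(-\de_b|\mu)=s(\mu_b+t\ell/2),\qquad(\de_a-\de_b|\mu)=s(\mu_a+\mu_b),\\
(-\de_a-\de_b|\mu)=s(t\ell-\mu_a+\mu_b).\qedhere
\end{gather*}
\end{proof}

\subsection{Odd reflections}
Let $\al\in\Pi$ be isotropic, and write $e,f,K$ for $e_\al,f_\al,K_\al$. For $\be\in\Pi\setminus\{\al\}$ put $a=(\al|\be)$ and $\pi=(-1)^{p(\be)}$. Define
\begin{equation}\label{T}
\begin{aligned}
&e'_{-\al}=fK,&&f'_{-\al}=-K^{-1}e,\\
&e'_{\al+\be}=q^{a_+}(ee_\be-\pi q^ae_\be e),&&f'_{\al+\be}=-\frac{f_\be f-\pi q^{-a}ff_\be}{q^{a_+}\{a\}}\qquad(a\ne0),
\end{aligned}
\end{equation}
and $e'_\be=e_\be$, $f'_\be=f_\be$ if $a=0$. Up to the normalization of generators, these are the formulas for the Lusztig isomorphism $U_q(r_\al\Pi)\cong U_q(\Pi)$. See \cite{Ya2}, and \cite{He} for an arbitrary field.

Let $M$ be a $U_q(\Pi)$-module and $h=(\al|\mu)$. If $h\ne0$, then $M_\mu=\ker e\oplus\ker f$, with projections $ef/\{h\}$ and $fe/\{h\}$. Let $S$ act on $M_\mu$ by $1$ on $\ker e$ and by $q^h$ on $\ker f$. If $h=0$, let $S$ act by $1$.

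\begin{df}
The $U_q(r_\al\Pi)$-module $r_\al M$ is the graded space $M$, on which the generators act by the operators $S^{-1}e'S$ and $S^{-1}f'S$ obtained from \eqref{T}.
\end{df}

The functor $r_\al$ is the identity on morphisms, and gives an equivalence $\Oi(\Pi)\to\Oi(r_\al\Pi)$. Let $v\in M$ be a singular vector of weight $\La$, where $M$ is an irreducible highest weight module or lies in $\Oi(\Pi)$. If $(\al|\La)=0$, then $fv=0$, by irreducibility or by Lemma \ref{wt}(2). So \eqref{T} gives the familiar rule:
\begin{equation}\label{rule}
\text{in $r_\al M$, the vector $fv\ne0$ is singular if $(\al|\La)\ne0$, and $v$ is singular otherwise.}
\end{equation}

Let $\la$ be a partition with $\la_{m+1}\le n$, and fix a level $\ell$ and a shuffle. Read the letters in order. For each fermionic letter remove the first remaining row of $\la$, and for each bosonic letter the first remaining column. The numbers of removed boxes are the coordinates of the \emph{weight of $(\la,\ell)$} for this shuffle. When two adjacent letters are exchanged, this weight changes according to \eqref{rule}: only the corner box of the remaining diagram, if there is one, changes its letter.

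\section{Semisimplicity of $\Oi(\Pi)$ over an arbitrary field}\label{sec:ss}
In this section we prove part (1) of the main theorem. Let $P^+$ be the set of weights $\La$ of pairs $(\la,\ell)$ for $\Pi_{m|n}$ such that $(\be_0|\La)\ge0$. Thus
\begin{equation}\label{La}
\La=\ell\omega+\sum_{a\le m}\la_a\de_a+\sum_{c\le n}\nu_c\de_{m+c},
\end{equation}
where $\nu$ is the conjugate of $(\la_{m+1},\la_{m+2},\dots)$.

\subsection{Highest weight modules}
\begin{lem}\label{class}
We have $V(\La)\in\Oi(\Pi_{m|n})$ if and only if $\La\in P^+$. In this case the character is $W$-invariant, and every weight has $\mu_b\ge\nu_n$ for $b>m$.
\end{lem}
\begin{proof}
Write $\La$ in the coordinates of \eqref{La}, and suppose that $V(\La)$ is in the category. The coordinates are non-negative, and $\La$ is $\Pi_{\mf l}$-dominant by \eqref{z}. If $\la_m<n$ and $\nu_{\la_m+1}>0$, then $\la_m+1$ steps of \eqref{chain} and \eqref{rule} lead to a weight with $\mu_m=-1$. So $\nu$ has at most $\la_m$ parts, and $\La\in P^+$.

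Conversely, let $\La\in P^+$. By dominance and the Serre relations, $f_i$ is locally nilpotent for $i\ne m$. Hence the character is $W$-invariant. For any shuffle, the last letter has a non-positive coefficient in every simple root. So its coefficient in any weight is at least its coefficient in the highest weight, which is the weight of $(\la,\ell)$. Apply this to $\Pi_0$ and $\Pi_n$, and use $W$-invariance.
\end{proof}

\begin{lem}\label{hw}
Every highest weight module in $\Oi(\Pi_{m|n})$ is irreducible.
\end{lem}
\begin{proof}
Let $M$ have highest weight $\La$ and a singular vector of weight $\La'\ne\La$. Both weights lie in $P^+$. Let $\la,\nu$ and $\la',\nu'$ be their partitions as in \eqref{La}.

We claim that $\nu\subset\nu'$. The module $M$ is a sum of finite-dimensional modules over the ordinary quantum group $U_q(\mf{gl}_n)$ of the bosonic letters. These are semisimple, with the classical irreducible characters \cite{APW}. Let $M'$ be the sum of the constituents whose highest weight, as a partition, contains $\nu$. It is stable under $f_i$ for $i>m$, and also for $i<m$, since these operators commute with $U_q(\mf{gl}_n)$. By the Serre relations, $f_m$ generates a quotient of the natural module under the adjoint action of $U_q(\mf{gl}_n)$. So $f_mM'\subset M'$ by Pieri's rule. Hence $M'=M$, which proves the claim.

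For large $N$, let $\La_\sharp,\La'_\sharp$ be the weights of $(\la,\ell),(\la',\ell)$ for $\Pi_{m+N|0}$. They are dominant. For $i\le m$, the coefficient of $\be_i$ in $\La_\sharp-\La'_\sharp$ is the same as in $\La-\La'$. For $i>m$ it is $\sum_{j>i}(\la'_j-\la_j)$, which is non-negative by the claim. All roots in $\Pi_{m+N|0}$ have positive square length, so
\[C(\La_\sharp)-C(\La'_\sharp)=(\La_\sharp-\La'_\sharp\,|\,\La_\sharp+\La'_\sharp+2\rho)>0.\]
On the other hand, summing over the boxes of $\la$ gives
\[C(\La)-C(\ell\omega)=\sum_{(i,j)\in\la}\bigl(2s(j-i)+s+2(\rho|\de_1)-st\ell\bigr),\]
and the right side does not depend on $m,n$. Thus $C(\La)>C(\La')$, contrary to (U2).
\end{proof}

\subsection{Complete reducibility}
With $q$ an indeterminate, put
\[\cZ=\Z[q^{\pm1}][(1-q^r)^{-1}\mid r\ge1]\subset\Q(q).\]
Every maximal ideal of $\Z[q]$ contains $q$ or some $1-q^r$. So $\cZ$ is a one-dimensional factorial domain, hence a principal ideal domain. Over $\Q(q)$, let $V(\La)_\cZ$ be the $\cZ$-span of the vectors $f_{i_1}\cdots f_{i_r}v_\La$, where $v_\La$ is a highest weight vector. It is stable under all $e_i,f_i$, and its weight spaces are free of finite rank.

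\begin{thm}\label{ss}
If $q\in\Bbbk^\times$ is not a root of unity, then $\Oi(\Pi)$ is semisimple, with the irreducible characters of $\mathcal O^{int}(m|n)$. For $\La\in P^+$, the lattice $V(\La)_\cZ$ is self-dual for the Shapovalov form.
\end{thm}
\begin{proof}
Using the functors $r_\al$, we may assume $\Pi=\Pi_{m|n}$. Each element of $P^{int}$ lies below only finitely many others, because adding a simple root does not increase $|\mu|$. Let $\La$ be a maximal weight of $M$. Lemma \ref{hw}, applied in $M$ and $M^\vee$, gives homomorphisms
\[V(\La)\otimes M_\La\to M\to V(\La)\otimes M_\La\]
whose composite is the identity. Splitting off such summands successively exhausts every weight space. So $M$ is semisimple.

By (U1), the defining relations of $U_q^\pm$ over $\Bbbk$ are specializations of relations over $\cZ$. Hence $V(\La)_\cZ\otimes_\cZ\Bbbk$ is a highest weight module in $\Oi(\Pi)$, and it is irreducible by Lemma \ref{hw}. Taking for $\Bbbk$ the residue fields of $\cZ$ gives self-duality. It also follows that the characters are those over $\Q(q)$, which are classical by \cite[Theorem 4.2]{K1}.
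\end{proof}

\begin{prop}\label{root}
If $q\in\Bbbk^\times$ is a root of unity, then $\Oi(\Pi)$ is not semisimple.
\end{prop}
\begin{proof}
Choose $V_\Pi(\La)$ in the category over $\Q(q)$ and $\al\in\Pi$ with $(\al|\La)\ne0$. Passing to a tensor power, we may assume that the order of $q\in\Bbbk^\times$ divides $(\al|\La)$. Let $M$ be the quotient of the Verma module over $\Bbbk$, with highest weight vector $v$ of weight $\La$, by the submodule generated by the weight spaces outside $P^{int}$.

Apply to $v$ a monomial in the $f$'s ending outside $P^{int}$, and then a monomial in the $e$'s ending in weight $\La$ or $\La-\al$. By \eqref{rel}, the result is a universal element of $\Z[q^{\pm1}]$ times $v$ or $f_\al v$. This element is zero, as one sees in $V_\Pi(\La)$ over $\Q(q)$. Hence $f_\al v\ne0$ in $M$. This vector is singular, so $M\in\Oi(\Pi)$ is indecomposable and reducible.
\end{proof}

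\section{Stable crystal bases}\label{sec:ex}
In this section we construct stable crystal bases. From now on $\Bbbk=\Q(q)$, and $\A$ is the ring of rational functions regular at $q=0$. Note that $\cZ\cap\A\subset\Z[[q]]$. So a unit of $\cZ$ of order zero at $q=0$ is congruent to $\pm1$ modulo $q\A$.

\subsection{Crystal bases}
Let $M\in\Oi(\Pi)$ and $\al\in\Pi$. Suppose that $M$ is a direct sum of irreducible highest weight modules for $e_\al,f_\al$, which we call \emph{$\al$-strings}. For $\Pi_{m|n}$ this follows from integrability and Lemma \ref{wt}(2), and we shall see that it always holds. Then
\[M_\mu=\bigoplus_{r\ge0}M_\mu^r,\qquad M^r_\mu=f_\al^r(M_{\mu+r\al}\cap\ker e_\al).\]
With $u,h,d$ as in \eqref{z}, define
\begin{equation}\label{Kash}
\tf_\al(f_\al^ru)=q^{k(h,r)}f_\al^{r+1}u,\qquad k(h,r)=(-dr)_++(h-dr)_+.
\end{equation}
Let $\te_\al u=0$, and let $\te_\al$ invert each non-zero step of $\tf_\al$.

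As in \cite{BKK,K1}, a \emph{crystal base} is a pair $(L,B)$, where $L$ is a graded $\A$-lattice stable under all $\te_\al,\tf_\al$, and $B$ is the union of a graded $\Q$-basis of $L/qL$ and its negative. One requires that these operators preserve $B\cup\{0\}$, and that $\tf_\al b=b'$ if and only if $b=\te_\al b'$, for $b,b'\in B$.

\begin{df}
A pair $(L,B)$ is a \emph{stable crystal base} of $M$ if it is a crystal base of $r_{\al_j}\cdots r_{\al_1}M$ for every chain of odd reflections starting at $\Pi$, including the empty one.
\end{df}

\begin{rem}\label{gauge}
The projections onto the $M^r_\mu$ are polynomials in $\te_\al,\tf_\al$, so they preserve $L$. Suppose that we multiply each step of $\tf_\al$ by an element of $\pm q^{c_\al}(1+q\A)$, and each step of $\te_\al$ by an element of $\pm q^{-c_\al}(1+q\A)$ with the same sign, where $c_\al$ is a constant. Then crystal bases change only by a rescaling of the weight spaces. For $\Pi_{m|n}$, the operators of \cite[Section 5.1]{K1} differ from ours in this way. On a string with $h=dl$ and $0\le r<l$, we have $k(h,r)=d(l-r)$ if $d>0$ and $k(h,r)=|d|r$ if $d<0$. These are Kashiwara's upper and lower conventions, which are themselves related by a rescaling of the weight spaces.
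\end{rem}

We use the following results for ordinary quantum groups \cite[Theorems 2, 3]{Kas} and for $U_q(\mf{osp}_{1|2m})$ \cite{Je,CHW}.
\begin{itemize}
\item[(K1)] A finite-dimensional irreducible module has a crystal base generated from a highest weight vector by the $\tf_i$.
\item[(K2)] For any crystal base of a finite-dimensional module, a vector of $L/qL$ killed by all $\te_i$ is the class of a vector of $L$ killed by all $e_i$.
\end{itemize}

\subsection{Polarized modules}
Let $c\mapsto\bar c$ be the automorphism of $\Q(q)$ with $\bar q=-q$ for $\mf b^\bullet$ and $\bar q=q$ otherwise. For $\mf b^\bullet$ all $(\al|\mu)$ are even, so the scalars in \eqref{rel}, \eqref{T} and $S$ are fixed by it. A Hermitian form on $M$ is \emph{contravariant} if distinct weight spaces are orthogonal and
\begin{equation}\label{contra}
\ip{f_\al x}{y}=u_\al q^{-(\al|\mu)}\ip{x}{e_\al y}\qquad(x\in M_\mu,\ \al\in\Pi),
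\end{equation}
where the constants $u_\al=\bar u_\al$ are units of $\cZ$ of order zero. The \emph{standard form} on $V(\La)$ is the contravariant form with $\ip{v_\La}{v_\La}=1$, $u_{\be_i}=-1$ for $i\le m$, and $u_{\be_i}=1$ for $i>m$. On the monomials of each weight it is a unit multiple of the Shapovalov form.

\begin{lem}\label{rank1}
Let $M\in\Oi(\Pi)$ be a sum of $\al$-strings.
\begin{enumerate}
\item A graded $\cZ$-lattice stable under $e_\al,f_\al$ is the sum of its intersections with the $M^r_\mu$, and it is stable under $\te_\al,\tf_\al$.
\item For a contravariant form the $M^r_\mu$ are orthogonal. If $\tf_\al M^r_\mu\ne0$, then $\tf_\al$ multiplies the form on $M^r_\mu$ by a scalar $\zeta\equiv\pm1\pmod{q\A}$. For the standard form, $\zeta\equiv1$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{z}, a non-zero $z(h,r)$ occurring in a string is a unit of $\cZ$ of order $-|d|r-|h-dr|$, unless its first factor is $-2$. That would require $\al$ odd, $d=\pm1$, and $h=dr$ with $r$ odd. For $\mf b^\bullet$ this is impossible because $h$ is even. For $\mf b$ it is impossible because $d=-1$ and $h\ge0$, by Lemma \ref{wt}. The other types have no odd non-isotropic roots.

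Let $x$ be a lattice vector of weight $\mu$ and write $e_\al x=\sum_ry_r$ with $y_r\in M^r_{\mu+\al}$. By induction on the least power of $e_\al$ killing $x$, each $y_r$ lies in the lattice. If $y_r\ne0$, the component of $x$ in $M_\mu^{r+1}$ is $z(h,r)^{-1}f_\al y_r$, and otherwise it is zero. This proves (1).

Orthogonality follows from \eqref{contra} by induction on $r$. Also
\[\zeta=(q\bar q)^{k(h,r)}u_\al q^{2dr-h}z(h,r),\]
which is a unit of order zero. Now let $\al=\be_i$. Either $h=dl$ with $r<l$, or $i=m$, $r=0$ and $h>0$. So the lowest term of the first sum in \eqref{z} comes from $j=0$. It is $-\pi^rq^{-h}$ for $i\le m$ and $q^h$ for $i>m$. Since $(\bar q/q)^{k(h,r)}=\pi^r$ in all cases, $\zeta\equiv1$.
\end{proof}

Let $E$ be a finite-dimensional Hermitian space. We call a $\cZ$-lattice $E_\cZ$ \emph{almost orthonormal} if it is self-dual and contains a $\Q(q)$-basis $(x_j)$ of $E$ with $\ip{x_i}{x_j}\in\de_{ij}+q\A$. Call a scalar \emph{positive} if it lies in $(q\bar q)^j(c+q\A)$ for some $j\in\Z$ and $c\in\Q_{>0}$. Then $\ip xx$ is positive for all $x\ne0$, and
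\[L=\{x\in E\mid\ip xx\in\A\}\]
is the $\A$-span of the $x_j$. The image of $E_\cZ\cap L$ in $L/qL$ is $\bigoplus_j\Z x_j$, because $\ip x{x_j}\in\cZ\cap\A$ for $x\in E_\cZ\cap L$. Let $B$ be the set of vectors of norm $1$ in this image. It consists of the classes of the $\pm x_j$.

\begin{lem}\label{summand}
Let $E_\cZ$ be almost orthonormal and let $E=E'\oplus E''$ be an orthogonal decomposition. Then $L=(L\cap E')\oplus(L\cap E'')$. If $E_\cZ$ also splits, then both summands are almost orthonormal and $B=B'\sqcup B''$.
\end{lem}
\begin{proof}
Lowest terms do not cancel in a sum of positive scalars. This gives the first assertion. If $E_\cZ$ splits, then each $b\in B$ is a sum of two orthogonal vectors in $\bigoplus_j\Z x_j$, one of which must vanish. So those projections of the $x_j$ which are non-zero modulo $qL$ give the required bases of $E'$ and $E''$. Self-duality passes to orthogonal summands.
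\end{proof}

\begin{df}
A \emph{polarized module} is a module $M\in\Oi(\Pi)$ with a contravariant form and a graded $\cZ$-lattice which is stable under all $e_\al,f_\al$ and is almost orthonormal in each weight.
\end{df}
Such a module comes with a pair $(L,B)$, defined in each weight as above. The next lemma is the reason for the operator $S$.

\begin{lem}\label{refl}
Let $M\in\Oi(\Pi)$ and let $\al\in\Pi$ be isotropic. A graded $\cZ$-lattice stable under the generators of $M$ is stable under those of $r_\al M$. A contravariant form on $M$ is contravariant on $r_\al M$, with constants depending only on $\Pi,\al$ and the original constants.
\end{lem}
\begin{proof}
On each weight space, $S^{\pm1}$ and the operators \eqref{T} are polynomials in the generators with coefficients in $\cZ$. This gives the first assertion.

By Lemma \ref{wt}(2), $e$ and $f$ vanish on $M_\mu$ when $(\al|\mu)=0$. Hence $S$ is self-adjoint, and
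\[\Theta:=S^{-2}=1-K^{-1}fe.\]
We must check \eqref{contra} for the operators \eqref{T} and the form $\ip{\Theta x}y$. Let $x\in M_\mu$ and $h=(\al|\mu)$. Since $\Theta e=e$ and $\Theta f=K^{-2}f$,
\[\ip{\Theta f'_{-\al}x}y=-u_\al^{-1}\ip x{fy}=-u_\al^{-1}q^h\ip{\Theta x}{e'_{-\al}y}.\]
If $(\al|\be)=0$, then $e_\be,f_\be$ commute with $\Theta$. Let $a=(\al|\be)\ne0$. On $M_\mu$ we have $fef_\be f=\pi ff_\be(\{h\}-fe)$ and $feff_\be=\{h-a\}ff_\be$. Therefore
\begin{align*}
\Theta(f_\be f-\pi q^{-a}ff_\be)&=f_\be f-\pi q^aff_\be+\pi q^{a-h}ff_\be fe\\
&=(f_\be f-\pi q^aff_\be)\Theta.
\end{align*}
Applying \eqref{contra} twice, we obtain
\[\ip{\Theta f'_{\al+\be}x}y=-\frac{u_\al u_\be}{q^{|a|}\{a\}}\,q^{-(\al+\be|\mu)}\ip{\Theta x}{e'_{\al+\be}y}.\]
The factor $q^{|a|}\{a\}$ is a unit of $\cZ$ of order zero.
\end{proof}

\begin{prop}\label{pol}
For a polarized module, $(L,B)$ is a stable crystal base. The tensor product of two polarized modules with the same constants is polarized, with pair $(L_1\otimes L_2,B_1\otimes B_2)$.
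\end{prop}
\begin{proof}
Let $\al\in\Pi$. The form is anisotropic, so $M_\mu=\ker e_\al\oplus f_\al M_{\mu+\al}$. By Theorem \ref{ss}, $M$ is a sum of highest weight modules. It follows that $M$ is a sum of $\al$-strings.

By Lemmas \ref{rank1} and \ref{summand}, $L$ and $B$ split according to the spaces $M^r_\mu$. When it is non-zero, $\tf_\al$ maps the lattice in $M_\mu^r$ onto the lattice in $M_{\mu-\al}^{r+1}$ and multiplies the form by $\zeta\equiv\pm1$. Positivity forces $\zeta\equiv1$. So $\tf_\al$ matches the corresponding parts of $L$ and of $B$, and $(L,B)$ is a crystal base. By Lemma \ref{refl}, every reflection of $M$ is polarized with the same form and lattice, hence with the same pair $(L,B)$.

For the last assertion, the adjoint of $f_\al\otimes1+K_\al^{-1}\otimes f_\al$ for the product form is $u_\al(K_\al^{-1}\otimes K_\al^{-1})(e_\al\otimes K_\al+1\otimes e_\al)$.
\end{proof}

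\subsection{Existence}\label{sec:enlarge}
We need the following enlargement. Add $N$ fermionic letters $\epsilon_1,\dots,\epsilon_N$, and consider the two shuffles
\begin{gather*}
\de_1,\dots,\de_m,\epsilon_1,\dots,\epsilon_N,\de_{m+1},\dots,\de_{m+n}\qquad\text{and}\qquad
\de_1,\dots,\de_{m+n},\epsilon_1,\dots,\epsilon_N.
\end{gather*}
The first gives $\Pi_{m+N|n}$, and the second gives a simple system $\widehat\Pi\supset\Pi_{m|n}$. They are joined by reflections in roots $\pm(\epsilon_j-\de_b)$ with $b>m$. For $\La\in P^+$ corresponding to $(\la,\ell)$, let $\widehat V$ be the irreducible $U_q(\Pi_{m+N|n})$-module corresponding to the same pair. By \eqref{rule}, after reflection to $\widehat\Pi$ it has highest weight $\La$. So its truncation to $\Pi_{m|n}$ is $V(\La)$.

\begin{thm}\label{exist}
For $\La\in P^+$, the standard form and $V(\La)_\cZ$ make $V(\La)$ a polarized module. Consequently, every module in $\Oi(\Pi)$ can be polarized and has a stable crystal base, for every $\Pi\in\cS$.
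\end{thm}
\begin{proof}
Write $V=V(\La)$. The lattice is self-dual by Theorem \ref{ss}. Call a weight $\mu$ \emph{good} if $V_{\cZ,\mu}$ is almost orthonormal after the form is multiplied by some unit $c=\bar c$ of $\cZ$.

\textsc{Step 1.} \emph{If $n=0$, every weight is good.}
Take the crystal base $(L,B)$ of (K1). We show by descending induction on the weight that $\ip LL\subset\A$ and that $B$ is a signed orthonormal basis modulo $q$. Let $x\in L_{\mu+\be_i}$ and $y\in L_\mu$. Their string components lie in $L$. So Lemma \ref{rank1}(2) and the induction hypothesis give
\[\ip{\tf_ix}y\equiv\ip x{\te_iy}\pmod{q\A}.\]
By (K1) this completes the induction. The vectors $\tf_{i_1}\cdots\tf_{i_r}v_\La$ lie in $V_\cZ$ by Lemma \ref{rank1}(1).

\textsc{Step 2.} \emph{If $|\mu|\le m$, then $\mu$ is good.}
Suppose that $\mu_a=0<\mu_{a+1}$ for some $a\ge1$. Then $f_aV_\mu=0$, so $f_ae_a$ acts on $V_\mu$ by the unit $\pm\{s\mu_{a+1}\}$. Thus $e_a$ embeds $V_{\cZ,\mu}$ as an orthogonal direct summand of $V_{\cZ,\mu+\be_a}$, with complement $\ker f_a$, and multiplies the form by a unit. By Lemma \ref{summand}, $\mu$ is good if $\mu+\be_a$ is.

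Repeating this, we reach a weight whose non-zero coordinates form an initial segment, of length at most $|\mu|\le m$. Its weight space lies in the truncation to $\Pi_{m|0}$, and Step 1 applies.

\textsc{Step 3.} \emph{Every weight $\mu$ is good.}
Take $N\ge|\mu|$. By Lemma \ref{refl}, the standard form and lattice of $\widehat V$ restrict to a contravariant form and a stable self-dual lattice in $V$. Choose $v_\La$ to generate this lattice in weight $\La$. The restricted form is then a unit multiple of the standard form in each weight. The restricted lattice lies between $V_\cZ$ and its dual, so it equals $V_\cZ$. Now apply Step 2 to $\widehat V$.

\textsc{Step 4.} \emph{One can take $c=1$.}
This is clear for $\mu=\La$. Otherwise there is a non-zero $y=\tf_ix\in V_\mu$ with $x\in V^r_{\mu+\be_i}$. By descending induction and Lemma \ref{rank1}(2), $\ip yy$ is positive. So is $c\ip yy$. Hence the unit $c$ is positive, that is, $c\in(q\bar q)^j(1+q\A)$. Multiplying the basis by $q^j$ removes it.

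The last assertion follows from Theorem \ref{ss}, Lemma \ref{refl} and Proposition \ref{pol}.
\end{proof}

We denote the resulting stable crystal base of $V(\La)$ by $(L(\La),B(\La))$.

\section{Highest weight elements and uniqueness}\label{sec:un}
In this section we finish the proofs of parts (2) and (3) of the main theorem.

\subsection{Highest weight elements}
Let $M\in\Oi(\Pi_{m|n})$. Write $\te_{\gamma_c},\tf_{\gamma_c}$ for the Kashiwara operators of the simple root $\gamma_c\in\Pi_{c-1}$, acting on $M$ through the chain \eqref{chain}. Consider the operators
\begin{equation}\label{raising}
\te_i\quad(i\ne m),\qquad\widetilde E_c=\te_{\gamma_1}\cdots\te_{\gamma_{c-1}}\te_{\gamma_c}\tf_{\gamma_{c-1}}\cdots\tf_{\gamma_1}\quad(1\le c\le n).
\end{equation}
Here $\widetilde E_c$ raises weights by $\gamma_c$, and $\widetilde E_1=\te_m$.

\begin{thm}\label{nofake}
If a non-zero $x\in L(\La)_\mu/qL(\La)_\mu$ is killed by the operators \eqref{raising}, then $\mu=\La$.
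\end{thm}
\begin{proof}
Put $L=L(\La)$. For $0\le c\le n$, let $U_c$ be the quantum $\mf{gl}_{1|c}$ on the letters $\de_m,\dots,\de_{m+c}$.

\textsc{Step 1.} \emph{For each $c$, $x$ is the class of a $U_c$-singular vector in $L$.}
This is clear for $c=0$. Assume it for $c-1$. Decompose $V(\La)$ orthogonally into irreducible $U_c$-modules. By Lemma \ref{summand}, $L$ splits accordingly. The projections commute with $U_c$, with $\widetilde E_c$, and with $\te_i$ for $m<i<m+c$. So it suffices to treat a non-zero component of $x$ in one summand $X$. We denote it again by $x$, and let $y\in L\cap X$ be a $U_{c-1}$-singular lift.

The module $X$ is polynomial, so its character is the hook Schur function of a partition $\kappa$ \cite{BKK}. Let $w\in L\setminus qL$ be its highest weight vector. On $\de_m,\dots,\de_{m+c}$ the weight of $w$ has coordinates $(\kappa_1\,|\,\eta_1,\dots,\eta_c)$, where $\eta$ is the conjugate of $(\kappa_2,\kappa_3,\dots)$. We use two branching rules for hook Schur functions \cite{BR}.
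\begin{itemize}
\item[(a)] Every $\mf{gl}_c$-highest weight of $X$ has the form ${\rm wt}(w)-\sum_{j\in J}\gamma_j$ with $J\subset\{1,\dots,c\}$.
\item[(b)] The $U_{c-1}$-constituents of $X$ correspond to partitions contained in $\kappa$. So for $j<c$ their highest weights have $\de_{m+j}$-coordinate at most $\eta_j$.
\end{itemize}
By (K2), $\mu$ has the form in (a). By (b), $J\subset\{c\}$. If $J=\emptyset$, then $y$ is a multiple of $w$, as required.

Suppose that $J=\{c\}$. Since $\mu$ is $\mf{gl}_c$-dominant, $\eta_j>0$ for $j<c$. Apply $F=\tf_{\gamma_{c-1}}\cdots\tf_{\gamma_1}$ to $w$ and to $y$. At the $j$-th step the vector is killed by $e_{\gamma_j}$, by \eqref{rule}, and its weight has pairing at least $s\eta_j>0$ with $\gamma_j$. So each step preserves $L\setminus qL$ and is undone by $\te_{\gamma_j}$. By \eqref{rule}, $Fw$ is the highest weight vector of the reflected module $X$. The weight of $Fy$ is lower by the simple root $\gamma_c$. Hence $Fy\in\A^\times\tf_{\gamma_c}Fw$, and $\widetilde E_cy\in\A^\times w$. This contradicts $\widetilde E_cx=0$.

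\textsc{Step 2.}
Return to the original $x$, and let $y\in L$ be a $U_n$-singular lift. Take $N\ge|\mu|$ and regard $V(\La)$ as a truncation of $\widehat V$, as in Section \ref{sec:enlarge}. After scaling $v_\La$, the crystal lattice $\widehat L$ of $\widehat V$ restricts to $L$, since the two forms differ by factors of order zero.

Let $\widehat U$ be the quantum general linear superalgebra on $\de_m,\dots,\de_{m+n},\epsilon_1,\dots,\epsilon_N$. The $\epsilon$-coordinates of $\mu$ vanish, so $y$ is $\widehat U$-singular. On these letters its weight is the weight of a partition with at most $N$ boxes.

Reflect from $\widehat\Pi$ to $\Pi_{m+N|n}$. At each reflection $r_\al$, replace $y$ by $\tf_\al y$ if $(\al|{\rm wt}(y))\ne0$. The vector stays in $\widehat L\setminus q\widehat L$, and it stays $\widehat U$-singular by \eqref{rule}. Each $\al$ that occurs is orthogonal to $\be_0,\dots,\be_{m-1}$. So for $i<m$ the operator $\te_i$ is unchanged by the reflections and commutes with $\tf_\al$ up to sign. Thus the class of the final vector $y'$ is killed by all $\te_i$.

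The weight of $y'$ has no bosonic coordinates, since the partition has at most $N$ rows. So $y'$ lies in the truncation of $\widehat V$ to $\Pi_{m+N|0}$. This module is irreducible, and (K2) shows that $y'$ has the highest weight. Therefore $y$ lies in the irreducible $\widehat U$-module generated by $v_\La$. Being $\widehat U$-singular, it has weight $\La$.
\end{proof}

\subsection{Uniqueness}
\begin{thm}\label{unique}
Let $(L,B)$ be a stable crystal base of $M\in\Oi(\Pi_{m|n})$. There is an isomorphism $M\cong\bigoplus_jV(\La_j)$ which takes $(L,B)$ to $\bigl(\bigoplus_jL(\La_j),\bigsqcup_jB(\La_j)\bigr)$.
\end{thm}
\begin{proof}
By a \emph{word} we mean a product of Kashiwara operators attached to arbitrary chains of reflections. Words commute with module homomorphisms. By Theorem \ref{nofake}, for each $b\in B(\La)$ there is a word $w_b$ with $w_bb=\pm v_\La$ modulo $q$. The reversed word, with $\te$ and $\tf$ exchanged, takes $v_\La$ to $\pm b$. Moreover $w_b$ kills the other elements of $B(\La)/\{\pm1\}$ of the same weight. By Nakayama's lemma, $L(\La)$ is spanned by words applied to $v_\La$, and
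\begin{equation}\label{max}
L(\La)_\mu=\{x\in V(\La)_\mu\mid w_bx\in\A v_\La\text{ for all }b\in B(\La)_\mu\}.
\end{equation}

Let $\La$ be a maximal weight of $M$, and write $M=M'\oplus M''$ with $M'=V(\La)\otimes M_\La$. Then $L$ contains $L'=L(\La)\otimes L_\La$. By \eqref{max}, the projection of $L$ to $M'$ is contained in $L'$. So $L=L'\oplus(L\cap M'')$.

The elements of $B$ obtained from $B_\La$ by words form $B(\La)\otimes B_\La$. Any other element of $B$ is killed by all words ending in weight $\La$, so its component in $L'/qL'$ is zero. Thus $(L,B)$ splits, and we continue with $M''$.
\end{proof}

\begin{cor}
For every $\Pi\in\cS$, two stable crystal bases of a module in $\Oi(\Pi)$ differ by an automorphism, and tensor products of stable crystal bases are stable. Part {\rm(3)} of the main theorem holds.
\end{cor}
\begin{proof}
Reflect to $\Pi_{m|n}$ and apply Theorem \ref{unique} to obtain uniqueness. It follows that every stable crystal base comes from a polarization. We may use the same constants for all modules, by fixing one chain from $\Pi_{m|n}$ to $\Pi$. So Proposition \ref{pol} applies to tensor products. Part (3) follows from Theorems \ref{nofake} and \ref{unique}.
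\end{proof}

\subsection{Independence of the chain}
\begin{prop}
Let $(L,B)$ be a stable crystal base of $M\in\Oi(\Pi)$. All chains of odd reflections from $\Pi$ to $\Pi'$ give the same Kashiwara operators on $B/\{\pm1\}$.
\end{prop}
\begin{proof}
Call two module structures on $M$, for the same simple system, \emph{similar} if their generators differ by constant factors congruent to $\pm1$ modulo $q\A$. Similar structures have similar reflections and give the same operators on $B/\{\pm1\}$. A polarization of $M$ is contravariant for all chains, so it suffices to compare the generators $e$.

First, $r_{-\al}r_\al M$ is similar to $M$. The two operators $S$ have product $K^{-1}\Theta^{-1}$. Let $a=(\al|\be)\ne0$ and $h=(\al|\mu)$. Applying \eqref{T} twice turns $e_\be$, on $M_\mu$, into
\[q^{|a|-a}\{a\}\bigl(e_\be+q^{h+a}fee_\be-q^{h+2a}e_\be fe\bigr)=q^{|a|-a}\{a\}\,\Theta^{-1}e_\be\Theta.\]
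Here we used $fe_\be=\pi e_\be f$ and $\Theta^{-1}=1+Kfe$. After conjugation this becomes $q^{|a|}\{a\}e_\be$. Likewise $e_\al$ becomes $-e_\al$, and the other generators are unchanged.

Second, $r_\al r_{\al'}M$ and $r_{\al'}r_\al M$ are similar for distinct orthogonal isotropic $\al,\al'\in\Pi$. Indeed, the operator $S$ for each root commutes with the generators for the other. The two $q$-commutator operations in \eqref{T} anticommute, since $e_\al e_{\al'}=-e_{\al'}e_\al$.

Finally, $\cS$ is the set of chambers into which the isotropic hyperplanes cut the open convex cone defined by the non-isotropic positive roots. So every closed chain is composed of backtracking steps and loops around faces of codimension two inside this cone. The roots vanishing on such a face are isotropic. They are pairwise orthogonal, since the sum or the difference of two non-orthogonal isotropic roots is a non-isotropic root. Non-proportional orthogonal isotropic roots involve disjoint sets of letters. Hence exactly two hyperplanes contain the face, and the loop is a square of the kind just considered.
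\end{proof}

\section{Crystal bases for a single Borel subalgebra}\label{sec:one}
In this section we prove part (4) of the main theorem. The \emph{$\Pi$-crystal} of a module is the graph on $B/\{\pm1\}$, for a stable crystal base, given by the $\tf_\al$ with $\al\in\Pi$ only.

\begin{prop}\label{disc}
If $\Pi\in\cS$ does not contain $\Pi_{\mf l}$, then some irreducible module in $\Oi(\Pi)$ has a disconnected $\Pi$-crystal.
\end{prop}
\begin{proof}
Choose $\be\in\Pi_{\mf l}\setminus\Pi$. Take $\La\in P^+$ with $\nu_n>0$ and $|(\be|\La)|$ large. Let $X\in\Oi(\Pi)$ be the reflection of $V(\La)$, with highest weight $\xi$ and stable crystal base $(L,B)$. By \eqref{rule}, $\La-\xi$ is bounded independently of $\La$, so $(\be|\xi)\ne0$.

Consider the $\Pi$-crystal of $X^{\otimes3}$, and put $J=\Pi\cap\Delta_{\mf l}$. We claim that the weight of the middle tensor factor is constant modulo $\Z J$ on each connected component. The operators for $\al\in J$ clearly preserve this class. Let $\al\in\Pi\setminus J$. By Lemmas \ref{wt} and \ref{class}, there are two cases.

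\textsc{Case 1.} We have $(\al|\al)\le0$, and $(\al|\mu)>0$ for all weights of $X$. Then \eqref{Kash} gives $\tf_\al=f_\al K_\al$, on $X$ and on $X^{\otimes3}$. Since $K_\al L\subset qL$, this operator acts on $L^{\otimes3}$ as
\[\tf_\al\otimes K_\al\otimes K_\al+1\otimes\tf_\al\otimes K_\al+1\otimes1\otimes\tf_\al\equiv1\otimes1\otimes\tf_\al\pmod q.\]

\textsc{Case 2.} We have $(\al|\al)=0$, and $(\al|\mu)<0$ for all weights of $X$. Then $\tf_\al=f_\al$ and $K_\al^{-1}L\subset qL$. So $\tf_\al$ acts as $\tf_\al\otimes1\otimes1$ modulo $q$.

In both cases the middle factor is unchanged, which proves the claim.

The module $V_\Pi(3\xi)$ is a summand of $X^{\otimes3}$. By Theorem \ref{unique}, its crystal is a subgraph of that of $X^{\otimes3}$. Let $\sigma\in W$ be the reflection in $\be$. Characters are $W$-invariant, so $3\xi$ and $3\sigma\xi$ have multiplicity one in both modules. Hence the subgraph contains $b^{\otimes3}$ and $b'^{\otimes3}$, where $b,b'\in B$ have weights $\xi,\sigma\xi$. The difference of these two weights is a non-zero multiple of $\be$. The elements of $J$ are indecomposable positive roots of $\Delta_{\mf l}$, so $J\subset\Pi_{\mf l}\setminus\{\be\}$. Thus the two elements lie in different components.
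\end{proof}

\begin{thm}
Let $n\ge1$ and $\Pi\in\cS$. Every irreducible module in $\Oi(\Pi)$ has a unique crystal base up to a scalar if and only if $\Pi\supset\Pi_{\mf l}$. This happens exactly when $\Pi=\Pi_{m|n}$, or when $\mf g=\mf c$, $n=1$ and $\Pi=-w_0\Pi_{m|n}$, where $w_0$ is the longest element of $W$.
\end{thm}
\begin{proof}
Suppose that $\Pi\not\supset\Pi_{\mf l}$. In the module of Proposition \ref{disc}, multiply the elements of one component by $2$. The result is a crystal base which is not proportional to the stable one.

Suppose that $\Pi\supset\Pi_{\mf l}$. Since $\Pi_{\mf l}$ has corank one, the positive roots outside $\Delta_{\mf l}$ are those for $\Pi_{m|n}$ or their negatives. So $\Pi=\Pi_{m|n}$ or $\Pi=-w_0\Pi_{m|n}$. The second system lies in $\cS$ exactly when all roots outside $\Delta_{\mf l}$ are isotropic, that is, when $\mf g=\mf c$ and $n=1$.

For $\Pi_{m|n}$, uniqueness is Kwon's theorem (\cite[Theorem 8.8]{K1} and \cite{K2}), in view of Remark \ref{gauge}. In the remaining case, turn a $U_q(\Pi_{m|n})$-module $M$ into a $U_q(\Pi)$-module $M'$ by putting
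\[M'_{w_0\mu}=M_\mu,\qquad e_{-w_0\al}=f_\al,\qquad f_{-w_0\al}=(-1)^{p(\al)}e_\al.\]
This is an isomorphism $\Oi(\Pi_{m|n})\cong\Oi(\Pi)$. By \eqref{z} and \eqref{Kash}, each step of $\tf_{-w_0\al}$ is the corresponding step of $\te_\al$ times an element of $\pm q^{(\al|\al)/2}(1+q\A)$. By Remark \ref{gauge}, the crystal bases of $M$ and $M'$ correspond to each other, and uniqueness follows.
\end{proof}

\end{document}
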